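\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{{\cal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1/2\rfloor}
\newcommand{\ce}[1]{\lceil #1/2\rceil}

\title{On the Number of Vertices of Depth $k$\\ in Arrangements of Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{bichromatic $k$-set problem} asks, in its dual form, how many vertices of an arrangement of $n$ halfspaces in $\R^d$ can lie in exactly $k$ of the halfspaces. When all the halfspaces face upwards, these vertices form the $k$-level, and this is the ordinary $k$-set problem. When the orientations are arbitrary, there can be $\Omega(k^d)$ such vertices.

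It has been open whether arbitrary orientations cost anything beyond this extra term. The bounds of Chan~\cite{C10} in two and three dimensions contain a further term, which dominates for a wide range of $k$. For $d\ge4$ we know of no earlier bound better than the Clarkson--Shor bound $O(n^{\fl d}k^{\ce d})$, which counts all vertices of depth at most $k$.

We show that, in every fixed dimension and up to a factor $k^\eps$, no further term is needed. If any $b$ consecutive levels of $n$ hyperplanes in $\R^d$ have $O(n^{d-c}b^c)$ vertices, then any $n$ halfspaces have $O(k^d+n^{\fl d}k^{\ce d-c+\eps})$ vertices of depth $k$. With the current bounds for levels this gives $O(k^3+nk^{3/2-\eps_1})$ in $\R^3$, for an absolute constant $\eps_1>0$, and $O(k^d+n^{\fl d}k^{\ce d-1/d+\eps})$ for $d\ge4$. It also improves the bound on the ordinary $k$-level in $\R^4$ for $k\ll n^{4/5}$. The proof samples the two orientations at different rates and uses induction on the dimension.
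\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $H$ be a set of $n$ open halfspaces in $\R^d$, where $d\ge2$ is fixed. We assume \emph{general position}: every $d$ of the bounding hyperplanes meet in exactly one point, and no $d+1$ of them have a common point. The \emph{depth} of a point is the number of halfspaces of $H$ that contain it. The \emph{$k$-contour} of the arrangement $\A(H)$ is the set of its vertices of depth exactly $k$, and we want to bound its size. Passing to the opposite halfspaces exchanges $k$ with $n-d-k$, so the range of interest is $k\le n/2$. If each halfspace is the region above a non-vertical hyperplane, then the depth of a point is its \emph{level}, the number of hyperplanes strictly below it. The $k$-contour is then the vertex set of the \emph{$k$-level}.

Clarkson and Shor~\cite{CS89} showed in 1989 that, for $1\le k\le n$, the number of vertices of depth \emph{at most} $k$ is
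\begin{equation}\label{eq:CS}
O\bigl(n^{\fl d}k^{\ce d}\bigr).
\end{equation}
For a single level one can save a power of $k$. In the plane, Dey~\cite{D98} proved the bound $O(nk^{1/3})$ in 1998, and Gu~\cite{G26} has recently announced $O(nk^\eps)$. In three dimensions, Sharir, Smorodinsky and Tardos~\cite{SST01} proved $O(nk^{3/2})$, which Cao, Qi and Wang~\cite{CQW26} have improved to $O(nk^{3/2-\eps_0})$ for some $\eps_0>0$. In higher dimensions the saving comes from the second selection lemma~\cite{ABFK92,BFL90,R24}, whose sharp form~\cite{Sel26} gives $O(n^{\fl d}k^{\ce d-1/d})$. There are $k$-levels with $\Omega(n^{\fl d}k^{\ce d-1})$ vertices (see~\cite[Section 1.3]{CFS19}), so the saving is at most a factor $k$.

For arbitrary orientations the problem is dual to the \emph{bichromatic $k$-set problem}. Here no saving is possible when $k$ is proportional to $n$, because a grid of thin slabs has $\Omega(k^d)$ vertices of depth $k$. In 2010, Chan~\cite{C10} obtained the bounds
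\[
O\bigl(nk^{1/3}+n^{5/6-\eps}k^{2/3+2\eps}+k^2\bigr)
\qquad\text{and}\qquad
O\bigl(nk^{3/2}+n^{0.5034}k^{2.4932}+k^3\bigr)
\]
in two and three dimensions, respectively. In each of them the first term was the best bound for a level at the time, and the last term is forced by the grid. No construction is known to require the middle term. In 2016, Har-Peled and Sharir~\cite{HS16} derived the planar bound $O(nk^{1/3}+n^{2/3}k^{4/3})$. They asked for an extension to higher dimensions, and in particular whether an analysis of contours could recover, or improve, the bound $O(nk^{3/2})$ in $\R^3$. We are not aware of any improvement of~\eqref{eq:CS} for contours in dimension $d\ge4$.

We show that the middle term is unnecessary, up to a factor $k^\eps$, and that the same holds in every dimension. The result is a reduction from contours to levels. To state it we need to count vertices in several consecutive levels at once. A \emph{band of width $b$} is a set of $b$ consecutive integers, possibly including negative ones.

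\begin{definition}\label{def:BL}
Let $B_d(n,k,b)$ be the largest number of vertices whose depth is at most $k$ and lies in a given band of width $b$, over all bands and all arrangements of at most $n$ halfspaces in general position in $\R^d$. Let $L_d(n,b)$ be the largest number of vertices whose level lies in a given band of width $b$, over all bands and all arrangements of at most $n$ non-vertical hyperplanes in general position in $\R^d$.
\end{definition}

\begin{definition}\label{def:adm}
A number $c\in(0,1]$ is \emph{\textbf{admissible}} in dimension $d$ if $L_d(n,b)=O(n^{d-c}b^c)$ for all $n,b\ge1$.
\end{definition}

The condition holds trivially for $b\ge n$. Our main result, Theorem~\ref{thm:main}, implies that if $c$ is admissible in dimension $d$ then, for every $\eps>0$, the $k$-contour has
\[
O\bigl(k^d+n^{\fl d}k^{\ce d-c+\eps}\bigr)
\]
vertices. Apart from the $\eps$, the second term is the bound that the same hypothesis gives for the ordinary $k$-level, by the sampling argument of Agarwal et al.~\cite{AACS98}.

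In three dimensions we obtain $O(k^3+nk^{3/2-\eps_1})$ for some $\eps_1>0$. Hence the maximum size of the $k$-contour is $\Theta(k^3)$ for $n^{2/3}\le k\le n/2$. Chan's bound gives this only from about $k=n^{0.9933}$ on. For $d\ge4$ we obtain the exponent $c=1/d$. The reduction itself does not depend on the recent preprints~\cite{CQW26,G26,Sel26}, which only supply the best current values of $c$.

Our starting point is a familiar one (see~\cite{C10,HS16}). Fix a point of depth at most $k$. Call the halfspaces that contain it \emph{blue} and the others \emph{red}. There are at most $k$ blue halfspaces, and after a projective transformation the red ones all face upwards. We then compare the number of vertices in a band with the number in a somewhat wider band. Inequalities of this kind were introduced by Chan~\cite{C05}. The closest precedent for ours is the one that Cao, Qi and Wang~\cite[Section 2.7]{CQW26} prove for levels in $\R^3$. They triangulate a random sample, charge each simplex to one of its vertices, and bound the number of planes meeting a simplex by a backwards analysis. We use all three of these steps.

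The new ingredient is to sample the blue hyperplanes at a \emph{higher rate} than the red ones. A typical simplex is then met by so few blue hyperplanes that, inside it, the contour lies in a narrow band of red levels. The extra sampling creates extra simplices, but these are charged to vertices on blue hyperplanes. There are only $k$ such hyperplanes, and each of them carries an instance of the same problem in dimension $d-1$.

Section~\ref{sec:upper} collects what we need about levels, and explains why the general case does not follow from it directly. Section~\ref{sec:general} proves the reduction and derives the explicit bounds. Throughout, implied constants may depend on $d$ and on the exponents, but not on $n$, $k$ or $b$.

\section{The case of upper halfspaces}
\label{sec:upper}

In this section a point of $\R^d$ is written as $(x,z)$, with $x\in\R^{d-1}$, and $\Lambda$ denotes a set of $n$ non-vertical hyperplanes in general position. The arguments are standard. We include them because we need bounds for bands, while most of the literature treats a single level.

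\subsection{Bands of consecutive levels}
\label{subsec:bands}

The \emph{gradient} of the hyperplane $z=\langle a,x\rangle+\beta$ is the point $a\in\R^{d-1}$. By general position, any $d$ gradients are affinely independent. For a vertex $v$ of $\A(\Lambda)$, let $\sigma_v$ be the simplex spanned by the gradients of the $d$ hyperplanes through $v$. A point $q$ is interior to $\sigma_v$ exactly when $v$ is the unique minimum of $z-\langle q,x\rangle$ over the closed region above these $d$ hyperplanes. Clarkson's bound on local minima of levels therefore gives the following dual form of the Lov\'asz Lemma.

\begin{lemma}[Clarkson~\cite{C93}]\label{lem:lovasz}
For generic $q\in\R^{d-1}$ and every $j$, at most $\binom{j+d-1}{d-1}$ vertices $v$ have $q\in\sigma_v$ and have exactly $j$ hyperplanes of $\Lambda$ strictly above them. In particular, each level has $O(n^{d-1})$ vertices $v$ with $q\in\sigma_v$.
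\end{lemma}

Call $s\ge1$ a \emph{selection exponent} in $\R^m$ if the following holds. For any $n$ points in general position in $\R^m$, and any $\alpha\binom{n}{m+1}$ of the $m$-simplices that they span, some point lies in $\Omega(\alpha^s n^{m+1})$ of these simplices. Such an exponent exists for every $m$~\cite{ABFK92}. Any $s>(m^4+m)(m+1)$ is one~\cite{R24}, and by~\cite[Theorem 1.1]{Sel26} so is $s=m+1$.

\begin{lemma}\label{lem:selection}
If $s$ is a selection exponent in $\R^{d-1}$, then $1/s$ is admissible in dimension $d$.
\end{lemma}

\begin{proof}
Suppose that $\alpha\binom nd$ vertices have their levels in a band of width $b$. Some point $q$ lies in $\Omega(\alpha^sn^d)$ of their simplices $\sigma_v$. Only $O(n^{d-2})$ of the hyperplanes spanned by the gradients pass through $q$~\cite[Section 9.1]{M02}, so $q$ lies on the boundary of $O(n^{d-1})$ simplices. A generic point near $q$ lies in all the other simplices that contain $q$. By Lemma~\ref{lem:lovasz} there are $O(bn^{d-1})$ of these. Hence $\alpha^s=O(b/n)$.
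\end{proof}

A sufficiently strong bound for one level also gives a bound for bands.

\begin{lemma}\label{lem:single}
If $L_d(n,1)=O(n^{d-c})$, where $1/2<c\le1$, then $2c-1$ is admissible in dimension $d$.
\end{lemma}

\begin{proof}
For $b\le\sqrt n$ we have
\[
bn^{d-c}=n^d(b/n)^{2c-1}(b^2/n)^{1-c}\le n^d(b/n)^{2c-1},
\]
so it suffices to add up the levels one at a time.

For $\sqrt n<b\le n$, put $r=n/b$, and choose each hyperplane independently with probability $p=r^2/n<1$. Let $v$ be one of the $t$ vertices whose level $j$ lies in the given band, and condition on its $d$ hyperplanes being chosen. By Chebyshev's inequality, its level in the sample is within $2r$ of $pj$ with probability at least $3/4$. By Markov's inequality, the sample has at most $d+4r^2$ hyperplanes with probability at least $3/4$. Since $pb=r$, the integers within $2r$ of one of the numbers $pj$ lie in a fixed band of width at most $5r+1$. Therefore
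\[
\tfrac12p^dt\le(5r+1)\,L_d(\lfloor d+4r^2\rfloor,1)=O(r^{1+2d-2c}),
\]
and $t=O(n^dr^{1-2c})$.
\end{proof}

\begin{lemma}\label{lem:values}
The following exponents are admissible:
\begin{enumerate}
\item[(i)] every $c\in(0,1)$, in dimension $2$;
\item[(ii)] $c=1/2+\eps_0$, for some absolute constant $\eps_0>0$, in dimension $3$;
\item[(iii)] $c=1/d$, in every dimension $d\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gu's theorem~\cite[Theorem 1.3]{G26} gives $L_2(n,1)=O(n^{1+\delta})$ for every $\delta>0$, so (i) follows from Lemma~\ref{lem:single}. By~\cite[Theorem 1.2]{CQW26}, among $n$ points in general position in $\R^3$, there are $O(n(j+b)^{3/2-\eps_0}b^{1/2+\eps_0})$ triples whose plane has between $j$ and $j+b-1$ points below it, whenever $j\ge0$ and $j+b\le n$. By duality this gives (ii). Part (iii) is Lemma~\ref{lem:selection} with $s=d$.
\end{proof}

Our induction needs the same exponent in all lower dimensions. This holds automatically.

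\begin{lemma}\label{lem:descent}
If $c$ is admissible in dimension $d\ge3$, then it is admissible in dimension $d-1$.
\end{lemma}

\begin{proof}
Take $n$ hyperplanes in $\R^{d-1}$, with $t$ vertices in a band of width $b$. Choose $M$ so that all their vertices satisfy $|z|<M/2$. Add a new horizontal coordinate $y$, extend the hyperplanes in the $y$-direction, and add the $2n$ hyperplanes
\[
g_i^+:\ z=M(y-2i),\qquad g_i^-:\ z=-M(y-2i-1),\qquad 1\le i\le n.
\]
Consider a point of $g_i^+$ with $|z|<M/2$. It lies on no other new hyperplane, and the new hyperplanes below it are the $g_l^-$ with $l<i$ and the $g_l^+$ with $l>i$. There are $n-1$ of them. So each old vertex of level $j$ gives $n$ new vertices of level $j+n-1$. These vertices keep their levels under a small perturbation into general position. Hence $nt\le L_d(3n,b)=O(n^{d-c}b^c)$.
\end{proof}

Finally, the halfspaces need not literally face upwards. It is enough that they all miss one point.

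\begin{lemma}\label{lem:pole}
Let $S$ be a set of at most $n$ halfspaces in general position in $\R^d$, and suppose that some point $o$ lies outside all their closures. Then at most $2L_d(n,b)$ vertices of $\A(S)$ have their depth in any given band of width $b$.
\end{lemma}

\begin{proof}
Choose coordinates $x_1,\dots,x_d$ with origin $o$, such that no vertex lies on $x_d=0$. Each halfspace has the form $\sum_ia_ix_i>1$. Apply the projective map given by $y_i=x_i/x_d$ for $i<d$, and $z=-1/x_d$. At points with $x_d>0$ the inequality becomes
\[
z>-a_d-\sum_{i<d}a_iy_i .
\]
The images of the bounding hyperplanes are thus non-vertical. They are in general position, because no vertex is sent to infinity. The depth of a vertex with $x_d>0$ equals the level of its image, so at most $L_d(n,b)$ of these vertices are counted. Reversing the $x_d$-axis handles the others.
\end{proof}

\subsection{Why arbitrary orientations are different}
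\label{subsec:obstacle}

Without a point such as $o$, Lemma~\ref{lem:pole} fails completely. The following construction is well known.

\begin{lemma}\label{lem:grid}
For $d\le k\le n/2$ there are $n$ halfspaces in general position in $\R^d$ with $\Omega(k^d)$ vertices of depth $k$.
\end{lemma}

\begin{proof}
Put $m=\lfloor k/d\rfloor$. For $1\le i\le d$ and $1\le l\le m$, take the two halfspaces $x_i>l$ and $x_i<l+1/2$. Each of the $(2m)^d$ vertices lies in exactly one halfspace of each pair, and so has depth $dm$. Add $k-dm$ halfspaces that contain all these vertices. So far we have used $k+dm\le n$ halfspaces. Complete the set with halfspaces whose closures contain none of these vertices, and perturb it slightly into general position.
\end{proof}

In general we can only find a point $o$ of depth at most $k$, which leaves up to $k$ blue halfspaces. Deleting them spreads the $k$-contour over as many as $k+1$ red levels. For a band that wide there is no saving over~\eqref{eq:CS}.

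One may try instead to cut the region of depth $O(k)$ into pieces, each met by $O(k)$ hyperplanes, in the hope that most pieces meet few blue ones. This is plausible in the plane, where a line crosses the boundary of a convex polygon at most twice. In $\R^3$, however, the red halfspaces may leave uncovered a vertical prism with about $n$ sides, and $k$ horizontal blue planes can then cut across every side. The reason such planes do little harm is that the contour \emph{within} each of them is small. That is a statement about dimension $d-1$, and the next section turns it into an induction.

\section{The case of arbitrary halfspaces}
\label{sec:general}

Fix $d\ge2$ and an exponent $c$ that is admissible in dimension $d$. Let $H$ be a set of at most $n$ halfspaces in general position, and let $1\le k\le n$. Assume that some vertex has depth at most $k$, as otherwise there is nothing to count.

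Move slightly from that vertex into the cell that lies outside its $d$ defining halfspaces. We reach a point $o$ of depth at most $k$ that lies on no bounding hyperplane. Color a halfspace, and its bounding hyperplane, \emph{blue} if the halfspace contains $o$, and \emph{red} otherwise. There are at most $k$ blue halfspaces, and Lemma~\ref{lem:pole} applies to every set of red ones.

To avoid unbounded cells, fix a simplex $\Delta_0$ that contains all the vertices of $\A(H)$ in its interior. We call the $d+1$ hyperplanes spanned by its facets \emph{walls}. We choose $\Delta_0$ so that the walls and the bounding hyperplanes together are in general position. Let $V$ be the set of those vertices of their joint arrangement that lie in $\Delta_0$. Walls do not contribute to depth.

\begin{definition}\label{def:counts}
A vertex of $V$ is \emph{\textbf{red}} if all its $d$ hyperplanes are red. For a band $J$, we classify the vertices of $V$ whose depth lies in $J$. Let $t(J)$ be the number of red ones. Let $N_0(J)$ be the number that lie on no wall and on at least one blue hyperplane. For $1\le j\le d$, let $N_j(J)$ be the number that lie on exactly $j$ walls.
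\end{definition}

Thus $\A(H)$ has $t(J)+N_0(J)$ vertices with depth in $J$. The numbers $N_j(J)$ are controlled by lower-dimensional instances. We put $B_0(n,k,b)=1$.

\begin{lemma}\label{lem:restrict}
If $J$ has width $b$ and all its elements are at most $K$, then
\[
N_0(J)\le k\,B_{d-1}(n,K,b),\qquad
N_j(J)\le\binom{d+1}{j}B_{d-j}(n,K,b)\quad(1\le j\le d).
\]
\end{lemma}

\begin{proof}
Let $F$ be a blue hyperplane, or an intersection of $j<d$ walls. The halfspaces of $H$ that are not bounded by $F$ cut $F$ in halfspaces of $F$ in general position. An open halfspace bounded by $F$ contains no point of $F$. So the depth of a point of $F$ equals its depth in the induced arrangement. Every vertex counted on the left is a vertex of such an induced arrangement, and we sum over the choices of $F$. For $j=d$ we count the vertices of $\Delta_0$.
\end{proof}

\paragraph{Organization of this section.}
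Section~\ref{subsec:sample} describes the sample and its triangulation. Section~\ref{subsec:recurrence} uses them to bound $t(I)$ in terms of a wider band. Section~\ref{subsec:contour} solves the resulting recurrence, and Section~\ref{subsec:explicit} substitutes the known admissible exponents.

\subsection{A sample with two rates}
\label{subsec:sample}

Fix a linear \emph{height} function that takes distinct values on $V$. For a set $R$ of bounding hyperplanes, consider the subdivision of $\Delta_0$ by $R$. Its closed faces are convex polytopes, and each has a unique lowest vertex. A \emph{flag} is a chain $F_0\subset F_1\subset\dots\subset F_d$ of faces with $\dim F_i=i$. If the lowest vertices $v_0,\dots,v_d$ of these faces are distinct, they span a $d$-simplex. These simplices cover $\Delta_0$ and have disjoint interiors. They form the \emph{bottom-vertex triangulation} $T(R)$; see~\cite{C88} or~\cite[Section 6.5]{M02}. We \emph{charge} each simplex to the vertex $v_0=F_0$ of its flag.

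Put $D=d(d+1)$.

\begin{lemma}\label{lem:triang}
Let $\Delta$ be a simplex of $T(R)$.
\begin{enumerate}
\item[(i)] Each vertex is charged by at most $2^dd!$ simplices of $T(R)$.
\item[(ii)] At most $D$ bounding hyperplanes pass through a vertex of $\Delta$. Every other bounding hyperplane that meets $\Delta$ meets its interior.
\item[(iii)] If $g\in R$ passes through no vertex of $\Delta$, then $\Delta\in T(R\setminus\{g\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point of $V$ lies on exactly $d$ hyperplanes, walls included, so it starts at most $2^dd!$ flags. This proves (i) and the first part of (ii). A hyperplane that meets a simplex but not its interior supports it, and hence contains one of its vertices. This proves the second part of (ii).

For (iii), let $F_0\subset\dots\subset F_d$ be the flag of $\Delta$. Since $v_0\notin g$, no $F_i$ lies in $g$. After $g$ is deleted, $F_i$ extends to a face $F_i'$ of the same dimension, and $F_i$ is the part of $F_i'$ on one closed side of $g$. The faces $F_i'$ again form a flag. Since $v_i\notin g$, the faces $F_i$ and $F_i'$ coincide near $v_i$. So $v_i$ is a local minimum of the height on the convex set $F'_i$, and is therefore its lowest vertex. Hence the new flag defines the same simplex.
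\end{proof}

Now let $1\le b\le w$ be integers. Form a random set $R$ by choosing, all independently,
\begin{center}
each red hyperplane with probability $1/w$,\\ and each blue hyperplane with probability $1/b$.
\end{center}
Call a closed simplex of $T(R)$ \emph{light} if it meets at most $5Dw$ red hyperplanes and at most $5Db$ blue hyperplanes.

\begin{lemma}\label{lem:light}
Each vertex $v$ of $\A(H)$ lies in a light simplex of $T(R)$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Before sampling, choose a point $v^*\in\Delta_0$ that lies on no hyperplane spanned by points of $V$. Choose it so close to $v$ that every closed simplex with vertices in $V$ that contains $v^*$ also contains $v$. For every $R$, a unique simplex $\Delta(R)\in T(R)$ contains $v^*$, and this simplex contains $v$.

Let $h$ be a bounding hyperplane, chosen with probability $p$. If $h$ meets the interior of $\Delta(R)$, then $h\notin R$ and $\Delta(R\cup\{h\})\ne\Delta(R)$. Whether the two simplices differ depends only on the choices made for the other hyperplanes. Therefore
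\begin{align*}
\Pr\bigl[h\text{ meets the interior of }\Delta(R)\bigr]
&\le\frac{1-p}{p}\,\Pr\bigl[h\in R\text{ and }\Delta(R\setminus\{h\})\ne\Delta(R)\bigr]\\
&\le\frac1p\,\Pr\bigl[h\text{ passes through a vertex of }\Delta(R)\bigr],
\end{align*}
where the second inequality uses Lemma~\ref{lem:triang}(iii).

By Lemma~\ref{lem:triang}(ii), the probabilities on the last line add up to at most $D$ over all $h$. So the expected numbers of red and blue hyperplanes that meet the interior of $\Delta(R)$ are at most $Dw$ and $Db$, respectively. By Markov's inequality, with probability at least $1/2$ these numbers are at most $4Dw$ and $4Db$. At most $D$ further hyperplanes touch $\Delta(R)$, so in this event $\Delta(R)$ is light.
\end{proof}

\subsection{Comparing a band with a wider one}
\label{subsec:recurrence}

Let $I$ be a band whose width is the same number $b$ that sets the blue sampling rate. Let $I^+$ be obtained from $I$ by adding $10Dw$ integers at each end.

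\begin{lemma}\label{lem:local}
A light simplex $\Delta$ contains at most $2L_d(5Dw,6Db)$ red vertices with depth in $I$. If it contains at least one, then every point of $\Delta$ has its depth in $I^+$.
\end{lemma}

\begin{proof}
Let $S$ be the set of red halfspaces whose boundaries meet $\Delta$, so that $|S|\le5Dw$. A halfspace whose boundary misses $\Delta$ contains either all of $\Delta$ or none of it. Hence the depth of a point $x\in\Delta$ is the sum of three terms: its depth with respect to $S$, a blue contribution between $0$ and $5Db$, and a constant that depends only on $\Delta$.

Every red vertex in $\Delta$ is a vertex of $\A(S)$. If its depth lies in $I$, then its depth with respect to $S$ lies in a fixed band of width $b+5Db\le6Db$. The first claim now follows from Lemma~\ref{lem:pole}.

The depths of two points of $\Delta$ differ by at most $5D(w+b)\le10Dw$, which gives the second claim.
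\end{proof}

\begin{lemma}\label{lem:recurrence}
There is a constant $C_0$, depending only on $d$ and on the constant in Definition~\ref{def:adm}, with the following property. Let $A\ge1$ be an integer, let $I$ be a band of width $b\le k$, and let $w=Ab$. Then
\[
t(I)\le C_0A^{-c}\,t(I^+)+C_0A^d\sum_{j=0}^{d}k^jN_j(I^+).
\]
\end{lemma}

\begin{proof}
Let $X$ be the number of light simplices of $T(R)$ that contain a red vertex with depth in $I$. By Lemmas~\ref{lem:light} and~\ref{lem:local},
\[
\tfrac12\,t(I)\le2L_d(5Dw,6Db)\cdot\mathbb E[X].
\]

Each simplex counted by $X$ is charged to a vertex of $V$ that has depth in $I^+$ and is present in the subdivision by $R$. A red vertex is present with probability $w^{-d}$. A vertex that lies on exactly $j$ walls, where $0\le j\le d$, is present with probability at most $b^{-(d-j)}$. By Lemma~\ref{lem:triang}(i),
\[
\mathbb E[X]\le2^dd!\,\Bigl(w^{-d}\,t(I^+)+\sum_{j=0}^db^{\,j-d}N_j(I^+)\Bigr).
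\]

Since $c$ is admissible, $L_d(5Dw,6Db)=O(w^{d-c}b^c)=O(A^{-c}w^d)$, with a constant that does not depend on $A$. Combining the two inequalities, and using $w^d=A^db^d$ and $b\le k$, gives the claim.
\end{proof}

\subsection{The complexity of the $k$-contour}
\label{subsec:contour}

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $c$ be admissible in dimension $d$, and let $0<\gamma<c$. Then, for $1\le k\le n$ and $b\ge1$,
\[
B_d(n,k,b)=O\Bigl(k^d+n^{\fl d}k^{\ce d}\,(b/k)^{\gamma}\Bigr).
\]
In particular, the $k$-contour of any $n$ halfspaces in general position in $\R^d$ has $O(k^d+n^{\fl d}k^{\ce d-\gamma})$ vertices.
\end{theorem}

\begin{proof}
We use induction on $d$. Put $P=n^{\fl d}k^{\ce d}$. If $b\ge k$ the claim follows from~\eqref{eq:CS}, so assume that $b<k$. Let $I_0$ be a band of width $b$, all of whose elements are at most $k$. It suffices to bound $t(I_0)+N_0(I_0)$.

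\medskip
\noindent{\bf The bands.}
Since $\gamma<c$, we can fix an integer $A$ so large that
\begin{equation}\label{eq:A}
C_0A^{-c}\le\lambda^{-\gamma},\qquad\text{where }\lambda=20DA+1 .
\end{equation}
From now on the implied constants may depend on $A$.

Put $b_i=\lambda^ib$. Define $I_{i+1}=I_i^+$, using $w=Ab_i$, so that $I_i$ has width $b_i$. Let $m$ be the first index with $b_m\ge k$. Then $m\ge1$ and $b_m<\lambda k$. All the elements of $I_0,\dots,I_m$ are therefore at most $K=(\lambda+1)k$, and~\eqref{eq:CS} gives
\begin{equation}\label{eq:top}
t(I_m)=O(P).
\end{equation}

\medskip
\noindent{\bf The lower-dimensional terms.}
Fix $\gamma'$ with $\gamma<\gamma'<c$. We claim that, for $0\le e<d$ and $0\le i\le m$,
\begin{equation}\label{eq:lower}
k^{d-e}B_e(n,K,b_i)=O\bigl(k^d+P\,(b_i/k)^{\gamma'}\bigr).
\end{equation}
For $e=0$ this is trivial. For $e=1$ it holds because at most $2K+2$ vertices on a line have depth at most $K$. These are the only cases when $d=2$.

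For $2\le e<d$, the exponent $c$ is admissible in dimension $e$, by Lemma~\ref{lem:descent}. Apply the induction hypothesis with $\gamma'$, with $K$ in place of $k$, and with $(\lambda+1)n$ in place of $n$. It bounds the left side of~\eqref{eq:lower} by
\[
O\bigl(k^d+n^{\fl e}k^{d-\fl e}(b_i/k)^{\gamma'}\bigr).
\]
Since $k\le n$, we have $n^{\fl e}k^{d-\fl e}\le P$, and~\eqref{eq:lower} follows.

Together with Lemma~\ref{lem:restrict}, this gives
\begin{equation}\label{eq:N}
\sum_{j=0}^dk^jN_j(I_i)=O\bigl(k^d+P\,(b_i/k)^{\gamma'}\bigr)\qquad(0\le i\le m).
\end{equation}
In particular, $N_0(I_0)=O(k^d+P(b/k)^\gamma)$, as required.

\medskip
\noindent{\bf The red vertices.}
For $i<m$ we have $b_i<k$, so Lemma~\ref{lem:recurrence} applies to $I_i$. With~\eqref{eq:A} and~\eqref{eq:N}, it gives
\[
t(I_i)\le\lambda^{-\gamma}\,t(I_{i+1})+O\bigl(k^d+P\,(b_i/k)^{\gamma'}\bigr).
\]
Multiply this inequality by $\lambda^{-\gamma i}=(b/b_i)^\gamma$ and sum over $i<m$. We get
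\[
t(I_0)\le\Bigl(\frac b{b_m}\Bigr)^{\gamma}t(I_m)
+O\Bigl(k^d\sum_{i<m}\lambda^{-\gamma i}\Bigr)
+O\Bigl(P\Bigl(\frac bk\Bigr)^{\gamma}\sum_{i<m}\Bigl(\frac{b_i}k\Bigr)^{\gamma'-\gamma}\Bigr).
\]
The first term is $O(P(b/k)^\gamma)$, by~\eqref{eq:top} and because $b_m\ge k$. Both sums are geometric, with fixed ratios different from $1$ and with all terms at most $1$, so both are $O(1)$. Hence $t(I_0)=O(k^d+P(b/k)^\gamma)$, which completes the proof.
\end{proof}

\subsection{Explicit bounds}
\label{subsec:explicit}

We first substitute the exponents of Lemma~\ref{lem:values}, and put $\eps_1=\eps_0/2$.

\begin{corollary}\label{cor:explicit}
For $1\le k\le n$ and every $\eps>0$, the number of vertices of depth $k$ in an arrangement of $n$ halfspaces in general position in $\R^d$ is
\[
\begin{cases}
O(k^2+nk^\eps) & \text{for } d=2,\\[2pt]
O(k^3+nk^{3/2-\eps_1}) & \text{for } d=3,\\[2pt]
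O(k^d+n^{\fl d}k^{\ce d-1/d+\eps}) & \text{for } d\ge4 .
\end{cases}
\]
\end{corollary}

When the first term dominates, Lemma~\ref{lem:grid} shows that the bound is tight.

\begin{corollary}\label{cor:tight}
Let $d\le k\le n/2$. The maximum size of the $k$-contour is $\Theta(k^3)$ if $d=3$ and $k\ge n^{2/3}$. For $d\ge4$ and any fixed $\eps>0$, it is $\Theta(k^d)$ if $k\ge n^{1-1/(d\fl d+1)+\eps}$.
\end{corollary}

For small $k$ the problem contains the ordinary $k$-set problem. The next corollary shows that a near-optimal solution of the latter would settle the former as well, up to a factor $k^\eps$.

\begin{corollary}\label{cor:conj}
Suppose that $L_d(n,1)=O(n^{d-1+\delta})$ for every $\delta>0$. Then the $k$-contour in $\R^d$ has $O(k^d+n^{\fl d}k^{\ce d-1+\eps})$ vertices, for every $\eps>0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:single}, every $c\in(0,1)$ is admissible in dimension $d$.
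\end{proof}

Finally, Chan~\cite{C10} observed that a bound for contours in $\R^3$ gives a bound for ordinary levels in $\R^4$. He obtained $O(n^2k^{3/2}+n^{1.5034}k^{2.4932}+nk^3)$ in this way. We can now use his observation in every even dimension.

\begin{corollary}\label{cor:even}
For $1\le k\le n$, the $k$-contour in $\R^4$, and in particular the $k$-level, has $O(nk^3+n^2k^{3/2-\eps_1})$ vertices. For even $d\ge6$ and every $\eps>0$, the corresponding bound is $O(nk^{d-1}+n^{d/2}k^{d/2-1/(d-1)+\eps})$.
\end{corollary}

\begin{proof}
On each of the $n$ bounding hyperplanes, the vertices of depth $k$ form the $k$-contour of the induced arrangement. Apply Corollary~\ref{cor:explicit} in dimension $d-1$.
\end{proof}

For $d=4$ this improves the bound $O(n^2k^{7/4})$ of~\cite{Sel26} when $k$ is large and $k=o(n^{4/5})$. For even $d\ge6$ it improves the bound $O(n^{d/2}k^{d/2-1/d})$ when $k$ is large and $k^{d/2-1+1/d}=o(n^{d/2-1})$.

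\section{Discussion}
\label{sec:discussion}

Any power saving for bands of levels carries over to contours of arbitrarily oriented halfspaces, with an arbitrarily small loss in the exponent and with the unavoidable additive term $k^d$. This determines the maximum size of the $k$-contour for large $k$, in every fixed dimension. We do not determine it for small $k$, where the question includes the ordinary $k$-set problem.

The reduction leaves room for improvement in two places. First, it loses a factor $k^\eps$, because Lemma~\ref{lem:recurrence} loses a constant at each scale. Second, it starts from a bound for bands of levels. The known upper bounds extend to bands, but Lemma~\ref{lem:single} makes a general bound for one level usable only when the saving exceeds $1/2$. Is the size of the $k$-contour in $\R^d$ always at most a constant times the sum of $k^d$ and the maximum size of a $k$-level?

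It would also be interesting to treat curved regions, such as balls. Our proof uses flatness to obtain a triangulation in which each simplex can be charged to a nearby vertex. It also uses the fact that each blue boundary carries an arrangement of the same kind in one dimension less. Which families of surfaces have useful substitutes for these two properties?

\begin{thebibliography}{99}

\bibitem{AACS98}
P.~K. Agarwal, B.~Aronov, T.~M. Chan and M.~Sharir,
On levels in arrangements of lines, segments, planes, and triangles,
\emph{Discrete Comput. Geom.} 19 (1998), 315--331.

\bibitem{ABFK92}
N.~Alon, I.~B\'ar\'any, Z.~F\"uredi and D.~J. Kleitman,
Point selections and weak $\eps$-nets for convex hulls,
\emph{Combin. Probab. Comput.} 1 (1992), 189--200.

\bibitem{BFL90}
I.~B\'ar\'any, Z.~F\"uredi and L.~Lov\'asz,
On the number of halving planes,
\emph{Combinatorica} 10 (1990), 175--183.

\bibitem{CQW26}
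Y.~Cao, H.~Qi and H.~Wang,
An $O(nk^{3/2-\eps})$ bound for $k$-sets in three dimensions,
preprint, arXiv:2612.48367.

\bibitem{C05}
T.~M. Chan,
On levels in arrangements of curves, II: A simple inequality and its consequences,
\emph{Discrete Comput. Geom.} 34 (2005), 11--24.

\bibitem{C10}
T.~M. Chan,
On the bichromatic $k$-set problem,
\emph{ACM Trans. Algorithms} 6(4) (2010), Article 62.

\bibitem{CFS19}
M.-K. Chiu, S.~Felsner, M.~Scheucher, P.~Schnider, R.~Steiner and P.~Valtr,
On the average complexity of the $k$-level,
arXiv:1911.02408.

\bibitem{C88}
K.~L. Clarkson,
A randomized algorithm for closest-point queries,
\emph{SIAM J. Comput.} 17 (1988), 830--847.

\bibitem{C93}
K.~L. Clarkson,
A bound on local minima of arrangements that generalizes the upper bound theorem,
\emph{Discrete Comput. Geom.} 10 (1993), 427--433.

\bibitem{CS89}
K.~L. Clarkson and P.~W. Shor,
Applications of random sampling in computational geometry, II,
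\emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{D98}
T.~K. Dey,
Improved bounds for planar $k$-sets and related problems,
\emph{Discrete Comput. Geom.} 19 (1998), 373--382.

\bibitem{G26}
Q.~Gu,
Planar $k$-sets and halving lines: the exponent is one,
preprint, December 2026.

\bibitem{HS16}
S.~Har-Peled and M.~Sharir,
Depth contours in arrangements of halfplanes,
arXiv:1609.07709.

\bibitem{M02}
J.~Matou\v{s}ek,
\emph{Lectures on Discrete Geometry},
Springer, New York, 2002.

\bibitem{R24}
N.~Rubin,
Improved bounds for point selections and halving hyperplanes in higher dimensions,
arXiv:2403.00412.

\bibitem{SST01}
M.~Sharir, S.~Smorodinsky and G.~Tardos,
An improved bound for $k$-sets in three dimensions,
\emph{Discrete Comput. Geom.} 26 (2001), 195--204.

\bibitem{Sel26}
The sharp exponent in the second selection lemma,
preprint, arXiv:2612.38618.

\end{thebibliography}

\end{document}
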